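# Lines, conics, and a short proof of Fujita's theorem around the Mukai conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** K. Fujita classified the Fano manifolds of dimension $n$, Picard number $\rho$ and index $r$ with $\rho(r-1)\ge n-1$, when $\rho\le3$ or $n\le5$. We give a short proof from textbook Mori theory and the Kobayashi–Ochiai theorem. We show that such a manifold is connected by chains of lines, split off factors $\mathbb P^{r-1}$ until $\rho\le 2$, and identify the remaining factor directly.

## 1. Introduction

We work over $\mathbb C$ and use Grothendieck's convention for projective bundles. Let $Q^r$ be the smooth quadric of dimension $r$, and put
$$B_r=\mathbb P_{\mathbb P^r}\big(\mathcal O^{\oplus r-1}\oplus\mathcal O(1)\big),\qquad I_r=\mathbb P_{\mathbb P^r}(T_{\mathbb P^r})=\Big\{\sum_{i=0}^r x_iy_i=0\Big\}\subset\mathbb P^r\times\mathbb P^r .$$

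**Theorem 1** (K. Fujita [KF, Main Theorem]). *Let $X$ be a Fano manifold of dimension $n$, Picard number $\rho$ and index $r$. Let $s\le\rho$ be a positive integer with $s(r-1)\ge n-1$. If $s\le3$ or $n\le5$, then $X$ is isomorphic to one of*
$$(\mathbb P^{r-1})^s,\qquad Q^r\times(\mathbb P^{r-1})^{s-1},\qquad B_r\times(\mathbb P^{r-1})^{s-2},\qquad I_r\times(\mathbb P^{r-1})^{s-2}.$$

### Previous proofs

The case $s=1$ is due to Kobayashi and Ochiai [KO], and the case $s=2$ to Wiśniewski [W1, W2]. Fujita's proof quotes these cases. It also uses:

- the classification of Fano threefolds;
- the cases of the generalized Mukai conjecture proved in [ACO, NO2, N];
- Casagrande's theorem on divisors in Fano manifolds;
- Occhetta's characterization of products of projective spaces;
- the Höring–Novelli theorem on contractions of maximal length;
- Sato's classification of uniform vector bundles;
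- theorems on smooth images of toric varieties and of quadrics.

In 2026, OpenAI [OAI] proved the generalized Mukai conjecture using Gromov–Witten theory. Li [Li] then obtained the strongest known result: the classification for all $s$ and $n$, with the pseudoindex in place of the index. His proof combines the main construction of [OAI], Fujita's contraction criterion and inductive classification, and the Dedieu–Höring characterization of quadrics.

### What is new

We prove Theorem 1 in full using only the standard facts in Section 2. Of the results just mentioned we use only [KO]. In particular, Wiśniewski's case is reproved, and fivefolds need no separate treatment. We do not reprove Li's more general theorem.

Throughout, $X$ is a Fano manifold of dimension $n\ge1$ and Picard number $\rho$. We assume that $-K_X=rH$ for a divisor $H$ and an integer $r\ge2$, and that
$$n\le\rho(r-1)+1.\tag{$*$}$$
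Degrees of curves are taken with respect to $H$, and a *line* is a rational curve of degree 1. We call $X$ *line-connected* if any two points are joined by a chain of lines.

**Theorem 2.** *Assume $(*)$.*

**(A)** *If $n\le3r-1$, then $X$ is line-connected.*

**(B)** *If $X$ is line-connected, then $X\cong X_0\times(\mathbb P^{r-1})^k$, where $k\ge0$ and $X_0$ is one of $\mathbb P^{r-1}$, $Q^r$ $(r\ge3)$, $B_r$, $I_r$.*

*Proof of Theorem 1 from Theorem 2.* The case $n=1$ is trivial. If $n\ge2$, then $r\ge2$ and $(*)$ holds. Each of the conditions $s\le3$ and $n\le5$ gives $n\le3r-1$. So $X$ is as in (B), which is the assertion when $s=\rho$.

Every variety in (B) has $n\ge\rho(r-1)$, with equality only for $(\mathbb P^{r-1})^\rho$. If $s<\rho$, then $\rho(r-1)\le n\le s(r-1)+1$ forces $r=2$ and $n=\rho=s+1$. Hence $X\cong(\mathbb P^1)^{s+1}=Q^2\times(\mathbb P^1)^{s-1}$. ∎

### Sources of ideas

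Lemma 3.1 is a form of the well-known locus estimates of Ionescu, Wiśniewski, [BCDD] and [ACO]. Taking successive quotients, and following chains of conics until one breaks, are ideas from [ACO, NO2]. Lemma 5.1 is in the spirit of [BCD], and a splitting criterion close to Lemma 5.2 appears in [NO1]. Section 6.1 adapts the Hilbert polynomial method of [KO] to two variables. Watanabe [Wa] also uses multivariable Hilbert polynomials and splits off projective spaces, under a different hypothesis.

## 2. Standard facts

Subvarieties are closed and irreducible. For a closed set $Y\subset X$, let $N(Y)\subset N_1(X)$ be the real span of the classes of curves in $Y$. Note that a prime divisor which meets a subvariety $Y$, and is numerically trivial on $Y$, contains $Y$. A *contraction* is a morphism with connected fibres onto a normal projective variety.

Besides Riemann–Roch and Kodaira vanishing, we use the following.

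**(T1) Fano manifolds** [KM, Ch. 2–3], [D, Ch. 4–5]. $X$ is rationally chain connected and simply connected. Its cone of curves is spanned by finitely many extremal rays, each containing the class of a rational curve. Nef divisors are semiample. Each extremal ray $R$ has a contraction, along which line bundles of degree zero on $R$ descend. If this contraction is birational and contracts a prime divisor $E$, then $E$ is its exceptional locus and $E\cdot R<0$.

**(T2) Kobayashi–Ochiai** [KO]. Let $A$ be an ample line bundle on a projective variety $Y$ of dimension $m\ge1$.

- If $A^m=1$ and $h^0(A)\ge m+1$, then $(Y,A)\cong(\mathbb P^m,\mathcal O(1))$.
- If $Y$ is smooth and $-K_Y\equiv kA$ with $k$ a positive integer, then $k\le m+1$. If $k=m+1$, then $(Y,A)\cong(\mathbb P^m,\mathcal O(1))$. If $k=m$, then $Y\cong Q^m$.

**(T3) Scrolls.** Let $p:X\to Z$ be a contraction with $\dim Z<n$. By adjunction and (T2), a general fibre $P$ has dimension at least $r-1$, with equality only if $(P,H|_P)\cong(\mathbb P^{r-1},\mathcal O(1))$. If all fibres have dimension $r-1$, then $Z$ is smooth and $X=\mathbb P_Z(p_*\mathcal O(H))$. This is T. Fujita's lemma [TF, Lemma 2.12], [BS, Prop. 3.2.1]. In that case $Z$ is simply connected, since $X$ is.

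**(T4) Families** [K, II.1–II.5]. A *family* $V$ is an irreducible component of the normalized space $\operatorname{RatCurves}^n(X)$ of rational curves. There are countably many families. A family of degree $d$ has a universal $\mathbb P^1$-fibration $U\to V$, with an evaluation map $u:U\to X$, and
$$\dim U\ge n+dr-2.$$
The limits in $\operatorname{Chow}(X)$ of members of $V$ are called *$V$-cycles*. They are connected and have rational components, and $V$ is the normalization of the set of integral ones. By bend-and-break, no complete curve in $V$ parametrizes curves through two fixed distinct points.

Let $\operatorname{Loc}V=\overline{u(U)}$ be the union of the $V$-cycles. We call $V$ *covering* if $\operatorname{Loc}V=X$, and *unsplit* if all $V$-cycles are integral. Families of lines are unsplit. So is a family of least degree among those with class in a given extremal ray $R$; we call it a *minimal family of $R$*.

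**(T5) Numerical classes** [K, II.4.19, IV.3.13.3]. Consider a proper algebraic family of connected 1-cycles with rational components, all meeting a closed set $Y$. If $W$ is their union, then $N(W)$ lies in the span of $N(Y)$ and the classes of their components.

**(T6) Quotients** [K, IV.4.16]. Let $\mathcal S$ be a finite set of families. Call two points *$\mathcal S$-equivalent* if they are equal or are joined by a chain of $V$-cycles with $V\in\mathcal S$. There are a dense open set $X^0\subset X$ and a proper morphism $\pi:X^0\to Z^0$ onto a quasi-projective variety whose fibres are equivalence classes. Within these fibres, chains of bounded length suffice. After shrinking $Z^0$, we may assume that $\pi$ is smooth, so its fibres are irreducible.

**Fix a very general point $x\in X$.** It lies in $X^0$ for every $\mathcal S$, and it lies in $\operatorname{Loc}V$ only when $V$ is covering. Let $F(\mathcal S)$ be its $\mathcal S$-equivalence class, with $F(\emptyset)=\{x\}$. By repeated use of (T5), $N(F(\mathcal S))$ is spanned by the components of the $V$-cycles, $V\in\mathcal S$, that lie in $F(\mathcal S)$.

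## 3. Three lemmas on rational curves

Call a family $V$ *transverse* to a subvariety $Y$ if $\operatorname{Loc}V$ meets $Y$, every $V$-cycle meeting $Y$ is integral, and $[V]\notin N(Y)$.

**Lemma 3.1.** *Let $V$ be a family of degree $d$ transverse to $Y$. There is a subvariety $W$, which is a union of members of $V$ meeting $Y$, such that*
$$N(W)\subset N(Y)+\mathbb R[V],\qquad \dim W\ge\dim Y+dr-1 .$$
*If $Y\subset\operatorname{Loc}V$, we can choose $W\supset Y$ with $\dim W\ge\dim Y+dr-1+\operatorname{codim}\operatorname{Loc}V$.*

*Proof.* The set $u^{-1}(Y)$ is nonempty and proper, since the $V$-cycles meeting $Y$ are integral. Let $B$ be a component of it. As $X$ is smooth,
$$\dim B\ge\dim U-\operatorname{codim}Y\ge\dim Y+dr-2.$$
If $Y\subset\operatorname{Loc}V$, choose $B$ mapping onto $Y$. Then $\dim B\ge\dim Y+\dim U-\dim\operatorname{Loc}V$.

Let $W$ be the image of $B\times_VU\to X$. The claim about $N(W)$ follows from (T5), and $W\not\subset Y$ because $[V]\notin N(Y)$. It suffices to show that this map has finite fibres over $X\setminus Y$, for then $\dim W=\dim B+1$.

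Otherwise there is a complete curve $C\subset B$ whose members all pass through a point $y\notin Y$. Their union $S$ has $N(S)=\mathbb R[V]$, by (T5) applied to $\{y\}$. So $S\cap Y$ is finite, and $u(C)$ is a single point of $Y$. In particular $C$ is not a fibre of $U\to V$. Its image in $V$ is a complete curve parametrizing curves through the two points $y$ and $u(C)$, contrary to bend-and-break. ∎

Starting from a point and iterating Lemma 3.1 gives the following.

> **(3.1)** If $V_1,\dots,V_k$ are covering families of lines with independent classes, then every point $y$ lies on a subvariety of dimension at least $k(r-1)$ whose points are all $\{V_1,\dots,V_k\}$-equivalent to $y$.

Say that a curve *leaves* $F$ if it meets $F$ but is not contained in $F$.

**Lemma 3.2.** *Suppose that $F=F(\mathcal S)\ne X$.*

(a) *There is a divisor $D$ such that $|D|$ has no fixed component, $D$ is numerically trivial on the fibres of $\pi$, and $D$ is positive on every curve leaving $F$.*

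(b) *Some rational curve leaves $F$. If $C$ is such a curve of least degree, then any family $V$ containing $C$ is transverse to $F$.*

*Proof.* (a) Embed $Z^0$ in a projective space. Then $\pi$ is given by a linear system on $X$ with no fixed component and no base point in $X^0$. Let $D$ be a member. Each fibre of $\pi$ is disjoint from some member. If $C$ leaves $F$, a general hyperplane through $\pi(F)$ gives a member that meets $C$ without containing it.

(b) Such curves exist by rational chain connectedness. Since $D\cdot V>0$, we have $[V]\notin N(F)$, and no $V$-cycle lies in $F$. A $V$-cycle meeting $F$ is connected, so one of its components leaves $F$. By minimality of the degree, this component is the whole cycle. ∎

**Lemma 3.3.** *There are families of lines $V_1,\dots,V_k$, with $k\ge0$, such that no line leaves $L=F(V_1,\dots,V_k)$, the classes $[V_i]$ form a basis of $N(L)$, and*
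$$\dim L\ge k(r-1)+c,$$
*where $c$ is the number of $V_i$ that are not covering.*

*Proof.* Start with $F_0=\{x\}$. If a line leaves $F_j=F(V_1,\dots,V_j)$, let $V_{j+1}$ be a family containing it. This family is transverse to $F_j$ by Lemma 3.2. Lemma 3.1 gives $W\subset F_{j+1}$ with $\dim W\ge\dim F_j+r-1$. If $V_{j+1}$ is not covering, then $x\notin W$, so $\dim F_{j+1}>\dim W$. Continue until no line leaves $F_j$. ∎

## 4. Proof of Theorem 2(A)

In this section $n\le3r-1$. The key point is that there is no room for a line and a conic in independent directions.

**Lemma 4.1.** *Let $V$ be a covering family of degree $a\in\{1,2\}$. Let $Y$ be a subvariety with $N(Y)=\mathbb R[V]$ and $\dim Y\ge ar-1$. Then no family $V'$ of degree $b\ge3-a$ is transverse to $Y$.*

*Proof.* Suppose that $V'$ is transverse to $Y$, and put $\Lambda=\mathbb R[V]+\mathbb R[V']$. Lemma 3.1 gives $W$ with $N(W)\subset\Lambda$ and
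$$\dim W\ge(a+b)r-2+\varepsilon,$$
where $\varepsilon=\operatorname{codim}\operatorname{Loc}V'$ if $Y\subset\operatorname{Loc}V'$, and $\varepsilon=0$ otherwise. Thus $n\ge3r-2$, and $(*)$ gives $\rho\ge3$. Hence $W\ne X$. It follows that $n=3r-1$, $a+b=3$, $\varepsilon=0$, and $W$ is a prime divisor. Now $(*)$ gives $\rho\ge4$. We make two observations.

(i) *Every unsplit family whose locus meets $W$ has class in $\Lambda$.* Otherwise it is transverse to $W$. The subvariety given by Lemma 3.1 is then $X$ itself, so $\rho\le3$.

(ii) *If $V''\in\{V,V'\}$ is covering, then $W\cdot V''=0$.* Otherwise every $V''$-cycle meets $W$. Such a cycle is integral or is a sum of two lines. In the second case one of the lines meets $W$, so its class lies in $\Lambda$ by (i), and then so does the class of the other. Since these cycles cover $X$, (T5) gives $N_1(X)=\Lambda$, which is false.

By (ii), $W\cdot V=0$. As $W$ meets $Y$, we get $Y\subset W\subset\operatorname{Loc}V'$. Since $\varepsilon=0$, the family $V'$ is covering, so $W\cdot V'=0$ too. Thus $W$ vanishes on $\Lambda$. But $W\cdot R\ne0$ for some extremal ray $R$, and a minimal family of $R$ contradicts (i). ∎

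*Proof of (A).* Take $L,k,c$ as in Lemma 3.3, and suppose that $L\ne X$. Lemma 3.2 gives a family $V$ of degree $d\ge2$ transverse to $L$. Lemma 3.1 gives $W$ with $\dim N(W)\le k+1$ and
$$\dim W\ge k(r-1)+c+dr-1=(k+2)(r-1)+1+c+(d-2)r .$$
By $(*)$ we have $\rho\ge k+2$. So $W\ne X$, and $\dim W\le3(r-1)+1$. Therefore $d=2$, and either $k=0$ or $(k,c)=(1,0)$. The second case contradicts Lemma 4.1, applied to the covering family $V_1$ and to $Y=L$.

So $k=0$. Then $L=\{x\}$, the family $V$ is covering, and no family of lines is covering. Let $\Gamma\subset X\times X$ be the set of pairs of points lying on a common $V$-cycle. It is the closure of the image of $U\times_VU$, so it is irreducible. A very general point $y$ lies on no line, so $V$ is transverse to $\{y\}$, and $\dim\Gamma_y\ge2r-1$ by Lemma 3.1. Hence every component of every fibre $\Gamma_y$ has dimension at least $2r-1$.

Call a point *good* if every line through it has class in $\mathbb R[V]$. Suppose that $y$ is good. If a $V$-cycle through $y$ is a sum of two lines, then one of them, and hence both, have class in $\mathbb R[V]$. By (T5), every component $Y$ of $\Gamma_y$ has $N(Y)=\mathbb R[V]$. By Lemma 4.1, no family of lines is transverse to $Y$. This says that all points of $\Gamma_y$ are good.

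The point $x$ is good, since it lies on no line. By induction on the length of a chain, all points of $F=F(V)$ are good. Hence $N(F)=\mathbb R[V]$. Moreover $\dim F\ge2r-1$, and $F\ne X$ because $\rho\ge2$. Lemma 3.2 gives a family transverse to $F$, contrary to Lemma 4.1.

Therefore $L=X$, and $X$ is line-connected. ∎

## 5. Splitting off a projective space

From now on we do not assume $n\le3r-1$.

**Lemma 5.1.** *Let $\mathcal S$ consist of families of lines, and suppose that $F=F(\mathcal S)$ satisfies $1\le\operatorname{codim}F\le r$. Then there is a contraction $X\to Z$ with $1\le\dim Z\le\operatorname{codim}F$.*

*Proof.* Discard the families whose loci miss $F$. This does not change $F$, and the remaining classes span $N(F)$.

Let $\Gamma\subset X\times X$ be the closure of $X^0\times_{Z^0}X^0$. It is irreducible of dimension $n+\dim F$, and it contains the diagonal. Its pairs are joined by chains of bounded length, since this is a closed condition. Taking a component of $\Gamma_y$ and using (T5), we see that every point $y$ lies on a subvariety $Y$ with $\dim Y\ge n-r$ and $N(Y)\subset N(F)$.

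Let $D$ be as in Lemma 3.2. Suppose that $D\cdot R<0$ for an extremal ray $R$, and let $V$ be a minimal family of $R$. Then $\operatorname{Loc}V$ lies in the base locus of $|D|$, so it has codimension at least 2. Lemma 3.1, applied to a point $y\in\operatorname{Loc}V$, gives $W\ni y$ with $\dim W\ge r+1$ and $N(W)=\mathbb R[V]$. Since $X$ is smooth, $W\cap Y$ contains a curve. So $[V]\in N(F)$ and $D\cdot V=0$, a contradiction.

Thus $D$ is nef, hence semiample. Its contraction is nonconstant and contracts the fibres of $\pi$. ∎

**Lemma 5.2.** *Let $p:T=\mathbb P_Y(\mathcal E)\to Y$ be a $\mathbb P^k$-bundle over a simply connected projective manifold. Let $g:T\to S$ be a morphism onto a projective variety of dimension $k$, finite on the fibres of $p$. Then $T\cong Y\times\mathbb P^k$ over $Y$, and $g$ contracts the slices $Y\times\{\mathrm{pt}\}$.*

*Proof.* We may assume that $k\ge1$. By Stein factorization we may assume that $g$ is a contraction. The map $(p,g):T\to Y\times S$ is finite and surjective.

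Every $\mathbb Q$-divisor class $\xi$ of degree 1 on the fibres of $p$ satisfies
$$K_{T/Y}\equiv-(k+1)\xi+p^*p_*(\xi^{k+1}).$$
Indeed, this is the usual formula when $\xi$ is the tautological class, and the right side does not change when a class from $Y$ is added to $\xi$. Take $\xi$ pulled back from $S$. Then $\xi^{k+1}=0$, so $K_{T/Y}$ is numerically trivial on a general fibre $G$ of $g$.

Since $K_G=K_T|_G$, the ramification divisor of the finite map $G\to Y$ is numerically trivial, hence zero. So $G\to Y$ is a connected étale cover, and therefore an isomorphism. Thus $(p,g)$ is finite and birational onto a normal variety, so it is an isomorphism. ∎

**Corollary 5.3.** *If there is a contraction $g:X\to S$ with $1\le\dim S\le r-1$, then $X\cong X'\times\mathbb P^{r-1}$ for some $X'$.*

*Proof.* Choose an extremal ray $R$ not contracted by $g$, with contraction $p:X\to X'$. Then $g$ is finite on the fibres of $p$, so these have dimension at most $r-1$. Let $V$ be a minimal family of $R$. Lemma 3.1, applied to a point of $\operatorname{Loc}V$, shows that some fibre has dimension at least $r-1+\operatorname{codim}\operatorname{Loc}V$. Hence $V$ is covering and $\dim S=r-1$. By (T3), $p$ is a $\mathbb P^{r-1}$-bundle, and Lemma 5.2 applies. ∎

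**Proposition 5.4.** *Let $X$ be line-connected, with $\rho\ge2$. Then there is a contraction $X\to Z$ with $\dim Z<n$ and $1\le\dim Z\le r$. If $\rho\ge3$, there is one with $1\le\dim Z\le r-1$.*

*Proof.* In Lemma 3.3 we have $L=X$. So $k=\rho$, and $c\le1$ by $(*)$. After renumbering, $V_1,\dots,V_{\rho-1}$ are covering families of lines with independent classes. Put $F=F(V_1,\dots,V_{\rho-1})$. Then $\dim N(F)=\rho-1$, so $F\ne X$. By (3.1),
$$\dim F\ge(\rho-1)(r-1)\ge\max(1,n-r).$$
Lemma 5.1 gives the first assertion.

Now let $\rho\ge3$. Some line leaves $F$; redefine $V_\rho$ to be a family containing it. It is transverse to $F$, so $[V_1],\dots,[V_\rho]$ form a basis of $N_1(X)$. Lemma 3.1 gives a subvariety $W$, swept out by lines of $V_\rho$ meeting $F$, with $\dim W\ge\rho(r-1)\ge n-1$.

We claim that *for some $i$, the family $V_i$ is covering and all its members meet $W$*. This is clear if $W=X$, or if $W$ is a divisor with $W\cdot V_i\ne0$ for some $i<\rho$. In the remaining case, $W$ is a divisor that is numerically trivial on $F$, and $W\cdot V_\rho\ne0$. Then $x\in F\subset W$, so $V_\rho$ is covering and we take $i=\rho$.

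Choose $j\notin\{i,\rho\}$ and put $\mathcal S'=\{V_m:m\ne j\}$. Let $\pi'$ be its quotient map and $F'=F(\mathcal S')$. Then $F'\neq X$, since $\dim N(F')<\rho$.

Every point of $X$ is joined to $W$ by a line of $V_i$, and from there to $F$ by a line of $V_\rho$. So $F$ meets every fibre of $\pi'$. Each of these intersections has dimension at least $(\rho-2)(r-1)$, by (3.1) applied to the covering families $V_m$ with $m\ne j,\rho$. The target of $\pi'$ has dimension $\operatorname{codim}F'$, so
$$\operatorname{codim}F'\le\dim F-(\rho-2)(r-1).$$
By $(*)$, this gives
$$\operatorname{codim}F+\operatorname{codim}F'\le n-(\rho-2)(r-1)\le2r-1 .$$
One of $F$ and $F'$ therefore has codimension at most $r-1$, and Lemma 5.1 applies to it. ∎

## 6. Proof of Theorem 2(B)

We use induction on $\rho$. If $\rho=1$, then $n\le r$, and (T2) gives $X\cong\mathbb P^{r-1}$, or $X\cong Q^r$ with $r\ge3$.

Let $\rho\ge2$, and suppose first that $X\cong X'\times\mathbb P^{r-1}$. Then $H=H'\boxtimes\mathcal O(1)$ with $-K_{X'}=rH'$, and $X'$ satisfies $(*)$. Lines of $X$ project to points or lines of $X'$, so $X'$ is line-connected. The induction hypothesis finishes this case.

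By Corollary 5.3, we may now assume that every nonconstant contraction of $X$ has a target of dimension at least $r$. Proposition 5.4 then shows that $\rho=2$, and gives a contraction $p_1:X\to Z_1$ with $\dim Z_1=r<n$. By (T3) and $(*)$, we have $n=2r-1$, and a general fibre $P_1$ of $p_1$ is $\mathbb P^{r-1}$.

The map $p_1$ contracts one of the two extremal rays, say $R_1$. Let $p_2:X\to Z_2$ contract the other ray $R_2$. Each of the two maps is finite on the fibres of the other.

### 6.1. If $\dim Z_2<n$, then $X\cong I_r$

By (T3) and our assumption, $\dim Z_2=r$, and a general fibre $P_2$ of $p_2$ is $\mathbb P^{r-1}$. Let $\ell_i\subset P_i$ be a line. Define $\mathbb Q$-divisor classes $A_1,A_2$ by
$$A_i\cdot\ell_i=0,\qquad A_i\cdot\ell_j=1\quad(j\ne i).$$
Then $A_i$ is the pullback of an ample $\mathbb Q$-class on $Z_i$, and $H\equiv A_1+A_2$. Put $a_1=A_1^rA_2^{r-1}$ and $a_2=A_1^{r-1}A_2^r$. Thus $a_i$ is the degree of $Z_i$ with respect to $A_i$.

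*Step 1: $a_1+a_2=2$.* Let $\chi(t_1,t_2)$ be the Riemann–Roch polynomial of $t_1A_1+t_2A_2$. It has degree $2r-1$.

Take $1\le j\le r-1$ and a sufficiently divisible $m>0$. The divisor $mA_1-jH$ has no sections, since it is negative on $P_1$. It has no higher cohomology, by Kodaira vanishing. So $\chi$ vanishes at infinitely many points of the line $t_2=-j$, and $t_2+j$ divides $\chi$. By symmetry, so does $t_1+j$.

One linear factor remains. It is determined by $\chi(0,0)=1$ and by the leading form $(t_1A_1+t_2A_2)^n/n!$. We obtain
$$\chi(t_1,t_2)=\binom{t_1+r-1}{r-1}\binom{t_2+r-1}{r-1}\Big(1+\frac{a_1t_1+a_2t_2}{r}\Big).$$
Since $\chi(-r,-r)=\chi(X,K_X)=(-1)^n=-1$, we get $a_1+a_2=2$.

*Step 2: $a_1=a_2=1$, and the $A_i$ are integral.* The image $S=p_1(P_2)$ has dimension $r-1$ and passes through a general point of $Z_1$. Let $\Delta$ be the closure of the union of the fibres of $p_1$ over general points of $S$. It is a prime divisor disjoint from a general $P_1$. So $\Delta\equiv eA_1$, where $e=\Delta\cdot\ell_2$ is a positive integer. By the projection formula,
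$$e\,a_1=A_1^{r-1}A_2^{r-1}\cdot\Delta=\deg_{A_1}S\le A_1^{r-1}\cdot P_2=1 .$$
Thus $a_1\le1$, and likewise $a_2\le1$. Step 1 forces $a_1=a_2=e=1$. So $A_1$ is the class of a line bundle, and by symmetry so is $A_2$.

*Step 3: identification of $X$.* By (T1), $A_i$ descends to an ample line bundle of degree 1 on $Z_i$. By Kodaira vanishing, its space of sections has dimension $\chi(1,0)=\chi(0,1)=r+1$. So $Z_i\cong\mathbb P^r$ by (T2).

Since $a_1=a_2=1$, the finite map $(p_1,p_2):X\to\mathbb P^r\times\mathbb P^r$ is birational onto a prime divisor of bidegree $(1,1)$. In suitable coordinates this divisor is $\sum_{i=0}^kx_iy_i=0$, with $1\le k\le r$. It is smooth if $k=r$. Otherwise its singular locus is nonempty, of codimension $2k+1\ge3$. In either case it is normal, hence isomorphic to $X$. Therefore $k=r$ and $X\cong I_r$.

### 6.2. If $p_2$ is birational, then $X\cong B_r$

Let $V$ be a minimal family of $R_2$, of degree $d$, and put $E=\operatorname{Loc}V\ne X$. The fibres of $p_2$ have dimension at most $\dim Z_1=r$. Lemma 3.1, applied to any point of $E$, gives
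$$r\ge dr-1+\operatorname{codim}E.$$
So $d=1$, and $E$ is a prime divisor covered by $r$-dimensional subvarieties contracted by $p_2$. In particular $\dim p_2(E)\le r-2$. By (T1), $E$ is the exceptional locus and $E\cdot R_2<0$. Since $E$ is effective, $E\cdot R_1>0$.

*Step 1: $p_1$ is a projective bundle.* Let $P$ be a component of a fibre of $p_1$, so $\dim P\ge r-1$. It meets $E$ because $E\cdot R_1>0$. As $p_2$ is finite on $P$,
$$\dim P-1\le\dim(P\cap E)\le\dim p_2(E)\le r-2 .$$
Hence $\dim P=r-1$, $P\not\subset E$, and $\dim p_2(E)=r-2$. By (T3), $Z_1$ is smooth and $X=\mathbb P_{Z_1}(\mathcal E)$ with $\mathcal E=p_{1*}\mathcal O(H)$.

*Step 2: $E$ is a hyperplane subbundle.* Let $z\in Z_1$ be general. Since $Z_1$ is rationally chain connected, there is a nonconstant map $\nu:\mathbb P^1\to Z_1$ through $z$. The scroll $T=\mathbb P_{\mathbb P^1}(\nu^*\mathcal E)$ maps finitely to $X$. Let $E_T\subset T$ be the preimage of $E$.

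Every curve contracted by $T\to Z_2$ lies in $E_T$. Conversely, $E_T$ is covered by such curves, because its components have dimension $r-1>\dim p_2(E)$. The cone of curves of $T$ has two rays, and lines in the fibres of $T\to\mathbb P^1$ are not contracted. So the contracted curves are exactly those in the other ray, namely the minimal sections. Their union is the linear subbundle given by the summands of least degree in $\nu^*\mathcal E$.

Thus $E\cap p_1^{-1}(z)$ is a hyperplane as a set. It is reduced because $z$ is general. So $E$ has degree 1 on the fibres, and $H-E=p_1^*M$ for a line bundle $M$. Since $E$ contains no fibre, $E=\mathbb P_{Z_1}(\mathcal E')$ for an exact sequence of vector bundles
$$0\to M\to\mathcal E\to\mathcal E'\to0 .$$

*Step 3: identification of $\mathcal E$.* Apply Lemma 5.2 to $E\to Z_1$ and $p_2|_E$. It gives $E\cong Z_1\times\mathbb P^{r-2}$, where $p_2$ contracts each slice $G=Z_1\times\{\mathrm{pt}\}$. All curves in $G$ have class in $R_2$. So $-E|_G\equiv fH|_G$, where $f=-E\cdot V$ is a positive integer. By adjunction,
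$$-K_G=(rH-E)|_G\equiv(r+f)H|_G .$$
As $\dim G=r$, (T2) gives $f=1$ and $(G,H|_G)\cong(\mathbb P^r,\mathcal O(1))$.

Therefore $Z_1\cong\mathbb P^r$, $M\cong\mathcal O(2)$ and $H|_E\cong\mathcal O(1,1)$. The last isomorphism gives $\mathcal E'\cong\mathcal O(1)^{\oplus r-1}$. The sequence splits because $H^1(\mathbb P^r,\mathcal O(1))=0$. So $\mathcal E\cong\mathcal O(2)\oplus\mathcal O(1)^{\oplus r-1}$ and $X\cong B_r$.

This proves Theorem 2, and with it Theorem 1. ∎
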